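\documentclass[a4paper,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}
\begin{frontmatter}
\title{The optimal speed and fidelity of state transfer in spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest probability with which a spin chain can carry an excitation across $N$ bonds in a time $T$ is determined for large $N$. If the couplings are at most $1/2$ and $T=N+s(N/2)^{1/3}$, it tends to the top eigenvalue of the Airy kernel on $(-s,\infty)$. The bound holds for every Jacobi matrix with such couplings, whatever the magnetic fields and the encoding. It is approached from end to end by uniform chains with finitely many weakened bonds. For matrices of norm at most one and times between $N$ and $\pi N/2$, the least error of state transfer or fractional revival is exponentially small, and the exact exponent is given in terms of complete elliptic integrals. It is achieved by spectra whose central part is a bi-lattice.
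\end{abstract}
\end{frontmatter}

\section{Introduction}

Finite families of orthogonal polynomials serve as blueprints for quantum wires. Their recurrence coefficients are the couplings and magnetic fields of an $XX$ spin chain, and their orthogonality grid is its one-excitation spectrum. The Krawtchouk polynomials give a chain that moves an excitation from one end to the other without error \cite{CDEL}. The para-Krawtchouk polynomials \cite{VZ} and the para-Racah polynomials of Lemay, Vinet and Zhedanov \cite{LVZ}, which live on bi-lattices, also produce fractional revival, that is, a prescribed superposition of the two ends \cite{GVZ,Para}.

Exact transport is slow. When the couplings equal $1/2$, the fastest waves cross $N$ bonds in time $N$, but Yung showed that perfect transfer with couplings at most $1/2$ takes at least $(\pi/2+o(1))N$ \cite{Yung}; see \cite{XKT} for fractional revival. Many faster, imperfect schemes have therefore been designed. Osborne and Linden used wave packets of width $N^{1/3}$ \cite{OL}, and Haselgrove identified the best encoding for a given chain with a singular vector of the propagator \cite{Has}. Without encoding, Banchi, Apollaro, Cuccoli, Vaia and Verrucchi reached the limiting amplitudes $0.847$ and $0.987$ in time $N+O(N^{1/3})$ by tuning one and two bonds at each end \cite{Ban,Apo}. Kay considered chains with equally spaced central eigenvalues and estimated their error to be exponentially small \cite{Kay}. These results concern particular designs. To our knowledge, the best fidelity that any design can reach in a given time has not been determined.

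We determine it here for long chains. We also find the exact exponential order of the least error, under a bound on the norm, up to the time at which perfect transfer becomes possible.

Let $J$ be a finite Jacobi matrix,
\begin{align}
Je_n=a_{n+1}e_{n+1}+b_ne_n+a_ne_{n-1},\qquad a_n>0,\quad b_n\in\mathbb{R},
\end{align}
whose sites $n$ fill an interval of integers containing $0,\dots,N$. The sender holds the sites $n\le0$ and the receiver the sites $n\ge N$. With $\Pi_-$ and $\Pi_+$ the corresponding projections, the best transfer amplitude at time $T$ is
\begin{align}
F(J,T)=\|\Pi_+e^{-iTJ}\Pi_-\|.
\end{align}
The chain is called \emph{end-to-end} if its sites are exactly $0,\dots,N$. Then $F(J,T)=|\langle e_N,e^{-iTJ}e_0\rangle|$. An energy scale has to be fixed, and we call $J$ \emph{admissible} if
\begin{align}\label{adm}
a_1a_2\cdots a_N\le 2^{1-N}.
\end{align}
Nothing is required of the fields $b_n$. Condition \eqref{adm} holds if all $a_n\le1/2$. It also holds if $\|J\|\le1$, because $\langle e_N,\mathsf{T}_N(J)e_0\rangle=2^{N-1}a_1\cdots a_N$ for the Chebyshev polynomial $\mathsf{T}_N$.

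Let $A_s$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(x+y-s)$, and put
\begin{align}
\Lambda(s)=\|A_s\|,\qquad L=(N/2)^{1/3}.
\end{align}
The number $\Lambda(s)^2$ is the largest eigenvalue of the Airy kernel of random matrix theory on $(-s,\infty)$ \cite{TW}. Our first result is the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $F_N(T)$ be the supremum of $F(J,T)$ over all admissible $J$. Then}
\begin{align}\label{main1}
\lim_{N\to\infty}\ \sup_{T\ge0}\ \left|F_N(T)-\Lambda\left(\frac{T-N}{L}\right)\right|=0.
\end{align}
\emph{The same holds if the supremum is restricted to end-to-end chains with $b_n=0$ and $a_n=a_{N+1-n}\le1/2$.}
\medskip

Magnetic fields and encodings thus bring no gain in the limit, and the usual normalizations all lead to the same answer.

The second result resolves the error when $T-N$ is large. Fix complex numbers $\xi,\eta$ with $|\xi|^2+|\eta|^2=1$ and $\eta\neq0$, and let
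\begin{align}\label{err}
\mathcal{E}_N(T)=\inf\big\|e^{-iTJ}e_0-e^{i\vartheta}(\xi e_0+\eta e_N)\big\|^2,
\end{align}
where the infimum is over real $\vartheta$ and end-to-end chains with $\|J\|\le1$. This is the least error of fractional revival. State transfer is the case $\xi=0$, in which the quantity being minimized is $2-2F(J,T)$. With $\KK(r)$ and $\EE(r)$ the complete elliptic integrals of modulus $r$, define $I(\tau)$ for $1<\tau<\pi/2$ by
\begin{align}\label{rate}
\tau=\frac{\pi}{2\EE(r)},\qquad I(\tau)=\frac{r\,\KK(r)}{\EE(r)}-\artanh r,\qquad 0<r<1.
\end{align}

\medskip\noindent\textbf{Theorem 2.} \emph{For $N<T\le\pi(N-3)/2$,}
\begin{align}\label{main2}
\log\mathcal{E}_N(T)=-N\,I(T/N)+O(\log N),
\end{align}
\emph{with an implied constant that depends only on $\xi$ and $\eta$.}
\medskip

The upper bound in Theorem 1 is proved in section 2, and chains that approach it are constructed in section 3. Theorem 2 is proved in section 4. Section 5 treats the minimal transfer time, the para-Krawtchouk limit and the extension of both theorems to arbitrary networks. Throughout, $N$ is large, $c$ and $C$ are positive constants that may change from line to line, $\Cp$ is the open upper half-plane, and scalar products are linear in the second argument.

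\section{Upper bound on the transfer amplitude}

\subsection{The Airy operator}

The operator $A_s$ is real, symmetric and Hilbert--Schmidt. In the Hilbert--Schmidt norm it is continuous in $s$ and tends to zero as $s\to-\infty$. After a translation it is the compression to $(-s/2,\infty)$ of the unitary operator on $L^2(\mathbb{R})$ with kernel $\Ai(x+y)$. So $\Lambda$ is continuous and increases from $0$ to $1$. The increase is strict: otherwise an extremal eigenfunction, extended by zero, would be an eigenfunction on a larger half-line, where it would have to be real analytic.

Both classes of chains in Theorem 1 are stable under multiplication of $J$ by a number in $(0,1)$, so both suprema are nondecreasing in $T$. Pointwise convergence of nondecreasing functions with values in $[0,1]$ to a continuous distribution function is uniform. It is therefore enough to prove \eqref{main1} at $T=N+sL$ for each fixed $s$.

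We use the Hardy spaces $H^1$ and $H^2$ of $\Cp$, normed with the measure $dk/2\pi$; see \cite{Gar} for their standard properties. Define
\begin{align}\label{func}
\mathcal{L}_s(K)=\frac1{2\pi}\int_{\Im k=1}e^{i(k^3/3-sk)}K(k)\,dk.
\end{align}
The exponential has Gaussian decay on the line of integration. The elements of $H^2$ are the functions $g(k)=\int_0^\infty\psi(x)e^{ikx}dx$, with $\|g\|_2=\|\psi\|$, and the integral representation of $\Ai$ gives $\mathcal{L}_s(g_1g_2)=\int_0^\infty\psi_1\,A_s\psi_2\,dx$. Every $K\in H^1$ is a product $g_1g_2$ with $\|g_1\|_2\|g_2\|_2=\|K\|_1$. Hence, as in Nehari's theorem,
\begin{align}\label{nehari}
\sup\big\{|\mathcal{L}_s(K)|:\ K\in H^1,\ \|K\|_1\le1\big\}=\Lambda(s).
\end{align}
We shall show that every limit of transfer amplitudes has the form $|\mathcal{L}_s(K)|$ with $\|K\|_1\le1$.

\subsection{Factorization of the resolvent}

Let $J$ be admissible, and let $\phi=\Pi_-\phi$ and $\chi=\Pi_+\chi$ be unit vectors. Put
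\begin{align}
f(t)=\langle\chi,e^{-itJ}\phi\rangle,\qquad G(z)=\langle\chi,(z-J)^{-1}\phi\rangle .
\end{align}
The function $f$ is the Fourier transform of a complex measure of total variation at most $1$, and $G(z)=O(|z|^{-2})$. For any real $x_*$ and for $t=N+sL>0$, the residue theorem gives
\begin{align}\label{inv}
e^{itx_*}f(t)=\frac1{2\pi}\int_{\Im k=1}e^{-isk}R(k)\,dk,\qquad R(k)=\frac iL\,e^{-iNk/L}\,G\left(x_*+\frac kL\right).
\end{align}
We write $z=x_*+k/L$ and $z_*=x_*+i/L$. The energy $x_*$ will be chosen in the next subsection.

Set $m=N-1$, and let $J_-$, $J_0$, $J_+$ be the blocks of $J$ on the sites $n\le0$, $1\le n\le m$ and $n\ge N$. For $z,\sigma_-,\sigma_+\in\Cp$ define
\begin{align}
M=z-J_0+\sigma_-e_1e_1^*+\sigma_+e_me_m^*,\qquad
Q(z;\sigma_-,\sigma_+)=\frac{2\sqrt{\Im\sigma_-\,\Im\sigma_+}\ a_2\cdots a_m}{\det M}.
\end{align}
Since $\Im M\ge\Im z$, all singular values of $M$ are at least $\Im z$. The vector $v=M^{-1}e_1$ has $v_m=a_2\cdots a_m/\det M$. Taking the imaginary part of $\langle v,Mv\rangle=\bar v_1$, we find
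\begin{align*}
|v_m|^2\Im\sigma_+\le|v_1|-|v_1|^2\Im\sigma_-\le\frac1{4\Im\sigma_-},
\end{align*}
which says that $|Q|\le1$.

The outer blocks enter through the functions
\begin{align*}
\sigma_-(z)=a_1^2\langle e_0,(J_--z)^{-1}e_0\rangle,\qquad \sigma_+(z)=a_N^2\langle e_N,(J_+-z)^{-1}e_N\rangle .
\end{align*}
They map $\Cp$ into itself, with $\Im\sigma_-(z)=a_1^2\|(J_--z)^{-1}e_0\|^2\Im z$ and similarly for $\sigma_+$. With these values in $M$, the Schur complement formula reads
\begin{align*}
G(z)=a_1a_N\,\langle\chi,(z-J_+)^{-1}e_N\rangle\ v_m\ \langle e_0,(z-J_-)^{-1}\phi\rangle .
\end{align*}
It follows that
\begin{align}\label{GQ}
|G(z)|\le\frac{|Q(z)|}{2\Im z},\qquad\text{where } Q(z)=Q(z;\sigma_-(z),\sigma_+(z)).
\end{align}
On the line $\Im z=1/L$ the numerator of $Q(z)$ is at most $2L\,a_1\cdots a_N$, which by \eqref{adm} is at most $2L\,2^{-m}$.

We now freeze $\sigma_\pm$ at $z_*$ and put $Q_*(z)=Q(z;\sigma_-(z_*),\sigma_+(z_*))$. By the Schwarz--Pick lemma, an analytic function $h$ on $\Cp$ with $\Im h\ge0$ satisfies
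\begin{align}\label{pick}
\left|\frac{h(z)-h(z_*)}{z-z_*}\right|^2\le\frac{\Im h(z)\,\Im h(z_*)}{\Im z\,\Im z_*},\qquad
\Im h(z)\le D\,\Im h(z_*),\qquad |h(z_*)|\le D\,|h(z)|,
\end{align}
where $D=(1+|k|^2)/\Im k$. For the last two inequalities, note that $\log\Im w$ and $\log|w|$ are $1$-Lipschitz in the hyperbolic metric, and that the distance from $k$ to $i$ is at most $\log D$. As a function of $\sigma_-$ alone, $\det M$ is affine and has no zero in $\Cp$. It is thus constant or proportional to $\sigma_-+w$ with $\Im w\ge0$, and the same is true for $\sigma_+$. We change the two parameters one after the other and apply \eqref{pick} to $\sigma_\pm(\cdot)+w$, with $w$ held fixed. Each change costs a factor of at most $D^{3/2}$, so
\begin{align}\label{freeze}
|Q(z)|\le D^3\,|Q_*(z)|.
\end{align}

The frozen function has the form $Q_*(z)=q_*/\prod_{j=1}^m(z-z_j)$, with $\Im z_j\le0$ and $0<q_*\le2L\,2^{-m}$. Take its $m$th root $\zeta$, using the principal branch for each factor. In $\Cp$ we have $|\zeta|\le1$ and $-\pi<\arg\zeta<0$, so we can write
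\begin{align*}
\zeta=-ie^{i\Theta},\qquad\Theta=\alpha+i\beta,\qquad|\alpha|<\pi/2,\quad\beta\ge0 .
\end{align*}
The function $u=\sin\Theta=(\zeta+\zeta^{-1})/2$ has $\Im u=\cos\alpha\sinh\beta\ge0$, and $u(z)/z\to\frac12q_*^{-1/m}\ge(2L)^{-1/m}$ at infinity. Its Nevanlinna representation then yields
\begin{align}\label{key}
|Q_*|=e^{-m\beta},\qquad u(z)=\sin\Theta(z)=\gamma z+h(z),\qquad\Im h\ge0,
\end{align}
where $\gamma=(2L)^{-1/m}=1-O(N^{-1}\log N)$.

Formula \eqref{key} is the key step. It compares an arbitrary chain with the dispersion law $\sin\Theta=z$ of the uniform one, and the correction has a definite sign. The device is modelled on the conformal treatment of the quasi-momentum \cite{MO} and is a finite-chain relative of the Deift--Simon inequality \cite{DS}.

\subsection{Localization in energy}

In this subsection $z=x+i/L$ and $k=\kappa+i$, and all constants are absolute. We show that only one energy interval, of width $O(1/L)$, contributes to \eqref{inv}.

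Let $\bar x$ be a median of the eigenvalues of $J_0$. At least $m/2$ singular values of $z-J_0$ are at least $|x-\bar x|$. The same is then true of at least $m/2-2$ singular values of its rank-two perturbation $M$, and the others are at least $1/L$. For $|x-\bar x|\ge N$, \eqref{GQ} therefore gives $|G(z)|\le L^{m+2}|x-\bar x|^{2-m/2}$. Since $L\le N^{1/3}$, the integral of $|R|$ over this region is at most $e^{N/L}N^{C-m/6}$, which tends to zero.

We are left with the window $|x-\bar x|\le N$. Choose $x_*$ in it so as to maximize $|Q(x+i/L)|$, and put $\Phi(z)=m\beta(z)-N/L$. By this choice and by \eqref{GQ}, \eqref{freeze} and \eqref{key}, we have in the window
\begin{align}\label{two}
|R(k)|\le\min\left\{e^{-\Phi(z_*)},\ (2+\kappa^2)^3e^{-\Phi(z)}\right\}.
\end{align}

Call $z$ \emph{resonant} if $\sinh\beta(z)\le3/(2L)$. Since $N/L=2L^2$, a point that is not resonant has $\Phi(z)\ge cL^2$. At a resonant point we have
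\begin{align*}
\beta=\sinh\beta+O(L^{-3}),\qquad |u|^2=\sin^2\alpha+\sinh^2\beta\le\alpha^2+O(L^{-2}).
\end{align*}
Moreover, \eqref{key} and the inequality $1/\cos\alpha\ge1+\alpha^2/2$ give
\begin{align*}
\sinh\beta=\frac{\gamma/L+\Im h}{\cos\alpha}\ge\frac\gamma L+\Im h+\frac{\gamma\alpha^2}{2L}.
\end{align*}
As $m\gamma/L=N/L+o(1)$, we conclude that at resonant points
\begin{align}\label{res}
\Phi\ge m\Im h+\tfrac12L^2|u|^2-C,\qquad L\Im h\le\tfrac32-\gamma .
\end{align}

Suppose that $z$ and $z_*$ are both resonant. The first inequality in \eqref{pick} gives $|h(z)-h(z_*)|\le(\frac32-\gamma)|z-z_*|$, and hence
\begin{align*}
L|u(z)-u(z_*)|\ge(2\gamma-\tfrac32)|\kappa|\ge|\kappa|/3 .
\end{align*}
By \eqref{res}, one of $\Phi(z)$ and $\Phi(z_*)$ is then at least $\kappa^2/72-C$. In all cases, \eqref{two} gives
\begin{align}\label{dom}
|R(\kappa+i)|\le C(2+\kappa^2)^3\left(e^{-c\kappa^2}+e^{-cL^2}\right)\qquad\text{for }|x-\bar x|\le N.
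\end{align}
Here $|\kappa|\le2NL$, so the second term tends to zero both uniformly and in integral. On the whole line $\Im k=1$, the function $|R|$ is thus bounded by a fixed integrable function plus a remainder whose integral tends to zero. Pointwise limits may therefore be taken under the integral sign in \eqref{inv}.

\subsection{Scaling limit}

Take a sequence of $N$, $J$, $\phi$, $\chi$ along which $|f(N+sL)|$ tends to $\limsup_NF_N(N+sL)$. We pass to subsequences freely. If $\Phi(z_*)\to+\infty$, the limit is zero by \eqref{two} and \eqref{dom}. We may thus assume that $\Phi(z_*)$ is bounded above. Then $z_*$ is resonant, and by \eqref{res} the quantities $m\Im h(z_*)$ and $p_N=L\Re u(z_*)$ are bounded. Let $p_N\to p$. We have
\begin{align*}
u(z)=\frac{\gamma k+p_N}{L}+\frac{\tilde h(k)}m,\qquad\tilde h(k)=m\big(h(z)-\Re h(z_*)\big),
\end{align*}
where $\Im\tilde h\ge0$. By \eqref{pick}, $\tilde h$ is bounded on compact subsets of $\Cp$, uniformly in $N$. The expansion $\Theta=u+u^3/6+O(u^5)$ now gives, locally uniformly in $k\in\Cp$,
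\begin{align}
m\Theta(z)-\frac{Nk}L=\frac{mp_N}L+\tilde h(k)+\frac{(k+p)^3}3+o(1).
\end{align}
Together with \eqref{GQ} and \eqref{freeze}, this shows that
\begin{align*}
|R(k)|\le(1+o(1))\,\frac{D^3}{2\Im k}\,\big|e^{i(k+p)^3/3}\big| .
\end{align*}
By Montel's theorem we may assume that $R(k)\to e^{i(k+p)^3/3}K(k+p)$, with $K$ analytic in $\Cp$ and
\begin{align}\label{growth}
|K(k)|\le C(1+|k|)^6(\Im k)^{-4}.
\end{align}
Passing to the limit in \eqref{inv}, we obtain for every real $s'$
\begin{align}
e^{i(N+s'L)x_*-is'p}f(N+s'L)\longrightarrow\mathcal{L}_{s'}(K).
\end{align}
As a function of $s'$, the left side is the Fourier transform of a measure of total variation at most $1$. The right side is continuous. By weak-$*$ compactness, $\mathcal{L}_{s'}(K)=\int e^{-is'k}d\mu(k)$ for a measure $\mu$ on $\mathbb{R}$ of total variation at most $1$.

An analytic function obeying \eqref{growth} is the Fourier--Laplace transform of a tempered distribution supported in $[0,\infty)$, and $K(\cdot+i\epsilon)$ has a limit $K_0$ in the space of tempered distributions as $\epsilon\downarrow0$ \cite[Theorem IX.16]{RS}. In \eqref{func} we can lower the contour to $\Im k=\epsilon$, integrate against a smooth compactly supported function of $s'$, and let $\epsilon\downarrow0$. This is legitimate because $e^{ik^3/3}$ has Gaussian decay for $\epsilon\le\Im k\le1$, and all its derivatives are polynomially bounded for $0\le\Im k\le1$. The outcome is
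\begin{align*}
2\pi\mu=e^{ik^3/3}K_0 .
\end{align*}
So $K_0$ is a finite measure whose spectrum lies in $[0,\infty)$. By the theorem of F. and M. Riesz, $K\in H^1$ and $\|K\|_1\le1$. In view of \eqref{nehari}, we have proved that
\begin{align}\label{upper}
\limsup_{N\to\infty}F_N(N+sL)\le\Lambda(s).
\end{align}

\section{Chains that approach the bound}

\subsection{Recurrence relation and transfer amplitude}

Fix $\lambda>0$, $\delta>0$ and $\alpha_1,\dots,\alpha_d\in(-1,1)$. Choose integers $n_j=j\delta L+O(1)$, with $n_j$ even if $\alpha_j\ge0$ and odd otherwise. Consider the end-to-end chain with $b_n=0$ and $a_n=a_{N+1-n}$ whose left half is given by
\begin{align}\label{chain}
a_1=\sqrt{\frac\lambda{2L}},\qquad a_{n_j}=\frac12\sqrt{\frac{1-|\alpha_j|}{1+|\alpha_j|}}\quad(1\le j\le d),\qquad a_n=\frac12\ \text{ otherwise}.
\end{align}
For $d=0$ this is the chain of \cite{Ban}. The additional weak bonds act as partial mirrors. As in the theory of layered media \cite{BK}, they will lead to the Szeg\H{o} recurrence.

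Let $p_n(z)$ be the orthonormal polynomials, defined by $p_0=1$, $p_1=z/a_1$ and $zp_n=a_{n+1}p_{n+1}+a_np_{n-1}$. Put $z=k/L=\sin\theta$ with $k\in\Cp$ fixed and $\theta$ small, and let $\zeta=-ie^{i\theta}$. On each uniform stretch,
\begin{align}\label{waves}
p_n=L^{-1/2}\big(X\zeta^{-n}+Y\zeta^n\big)
\end{align}
with coefficients $X,Y$ independent of $n$. Denote by $X_j,Y_j$ their limits as $N\to\infty$ on the stretch that follows the bond $n_j$, where $n_0=1$.

On the first stretch, the right side of \eqref{waves} equals $2a_1$ at $n=0$ and $z/a_1$ at $n=1$. Since $\zeta\to-i$,
\begin{align}\label{init}
X_0=\frac{\lambda-ik}{\sqrt{2\lambda}},\qquad Y_0=\frac{\lambda+ik}{\sqrt{2\lambda}} .
\end{align}
Across the bond $n_j$, the recurrence relation multiplies the value of \eqref{waves} at $n_j-1$ by $2a_{n_j}$ and divides its value at $n_j$ by $2a_{n_j}$. With $q=e^{2i\delta k}$, the choice of parity gives $|\alpha_j|\zeta^{\pm2n_j}\to\alpha_jq^{\pm j}$. Solving the two linear equations, we get
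\begin{align}\label{step}
X_j=\frac{X_{j-1}+\alpha_jq^jY_{j-1}}{\sqrt{1-\alpha_j^2}},\qquad
q^jY_j=\frac{\alpha_jX_{j-1}+q^jY_{j-1}}{\sqrt{1-\alpha_j^2}} .
\end{align}

The Szeg\H{o} polynomials in $q$ are defined by $\varphi_0=\varphi_0^*=1$ and
\begin{align*}
\sqrt{1-\alpha_j^2}\,\varphi_j=q\varphi_{j-1}-\alpha_j\varphi_{j-1}^*,\qquad
\sqrt{1-\alpha_j^2}\,\varphi_j^*=\varphi_{j-1}^*-\alpha_jq\varphi_{j-1}.
\end{align*}
The polynomials of the second kind $\psi_j,\psi_j^*$ are obtained by reversing the signs of all $\alpha_j$. Both $(\psi_j^*,\psi_j)$ and $(\varphi_j^*,-\varphi_j)$ satisfy the recurrence \eqref{step} for $(X_j,q^jY_j)$. By \eqref{init}, we thus have $X_d=(\lambda\psi_d^*-ik\varphi_d^*)/\sqrt{2\lambda}=1/g(k)$, where
\begin{align}\label{g}
g(k)=\frac{\sqrt2\,S(q)}{B(q)-ik},\qquad S=\frac{\sqrt\lambda}{\varphi_d^*},\qquad B=\frac{\lambda\psi_d^*}{\varphi_d^*}.
\end{align}
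We need three standard facts \cite[sections 1.7 and 3.2]{Sim}. The polynomial $\varphi_d^*$ has no zeros in the closed unit disc. On the unit circle, $\Re B=|S|^2$. Finally, every real polynomial that has no zeros in the closed disc and is positive at $0$ equals $1/S$ for some $\lambda$, $d$ and $\alpha_1,\dots,\alpha_d$. Since $|S|^2$ is subharmonic, $|S|^2\le\Re B$ in the disc, and therefore
\begin{align}\label{gb}
0<|g(k)|^2\le\frac{2\Re B}{(1+\Re B)^2}\le\frac12\qquad\text{for }\Im k=1.
\end{align}

Take $\phi=e_0$ and $\chi=e_N$. By mirror symmetry $p_{N-n}$ is a second solution of the recurrence, and $1/G$ is the Wronskian $a_{n+1}(p_{n+1}p_{N-n}-p_np_{N-n-1})$. On the central stretch this reads
\begin{align*}
\frac1{G(z)}=\frac{i\cos\theta}L\big(X^2\zeta^{-N}-Y^2\zeta^N\big).
\end{align*}
Here $\zeta^N\to0$ and $N\theta=Nk/L+k^3/3+o(1)$. Consequently,
\begin{align*}
i^N\cdot\frac iL\,e^{-iNk/L}G(k/L)\longrightarrow e^{ik^3/3}g(k)^2\qquad\text{for }\Im k=1 .
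\end{align*}
The chain is admissible, so the estimates of section 2.3 apply. The point $z=i/L$ lies in the window and the above limit is nonzero there, so \eqref{dom} forces $Lx_*$ to be bounded. We may therefore pass to the limit under the integral, and we obtain
\begin{align}\label{limamp}
\lim_{N\to\infty}F(J,N+sL)=|\mathcal{L}_s(g^2)| .
\end{align}

\subsection{Choice of the weak bonds}

It remains to bring \eqref{limamp} arbitrarily close to $\Lambda(s)$. Call a function on $\Cp$ \emph{symmetric} if its values at $k$ and $-\bar k$ are complex conjugate. A real unit eigenfunction of $A_s$ with eigenvalue $\pm\Lambda(s)$ gives a symmetric $g_0\in H^2$ of norm one with $\pm\mathcal{L}_s(g_0^2)=\Lambda(s)$.

The functions \eqref{g} have no zeros in $\Cp$, so we first remove those of $g_0$, by a device of de Leeuw and Rudin \cite{dLR}. By \eqref{nehari} and the Hahn--Banach theorem, $\pm\mathcal{L}_s(K)=\int_{\mathbb R}\omega K\,dk/2\pi$ on $H^1$ for some function $\omega$ with $|\omega|\le\Lambda(s)$. Necessarily $\omega g_0^2=\Lambda(s)|g_0|^2$ almost everywhere. Write $g_0=\mathcal{I}\mathcal{O}$, with $\mathcal I$ inner and $\mathcal O$ outer, both symmetric. The function $g_1=(1+\mathcal{I}^2)\mathcal{O}$ is symmetric and has no zeros in $\Cp$, since either $|\mathcal I|<1$ or $\mathcal I=\pm1$. On the real line $g_1^2=4(\Re\mathcal{I})^2g_0^2$. Hence $\omega g_1^2=\Lambda(s)|g_1|^2$, and $|\mathcal{L}_s(g_1^2)|=\Lambda(s)\|g_1\|_2^2$.

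In the variable $(k-i)/(k+i)$, the function $(1-ik)g_1$ belongs to the Hardy space of the disc, has real Taylor coefficients and has no zeros. By dilating it and truncating its Taylor series, we approximate it in norm by real polynomials without zeros in the closed disc. For any $\varepsilon>0$ we thus find a symmetric rational function $\hat g$ of norm one such that
\begin{align}\label{near}
|\mathcal{L}_s(\hat g^2)|>\Lambda(s)-\varepsilon .
\end{align}
It has a simple zero at infinity, and no other zeros and no poles for $\Im k\ge0$.

Next we write $\hat g$ in a form that resembles \eqref{g}. The function
\begin{align*}
\Gamma(k)=\frac i{2\pi}\int_{\mathbb R}\frac{|\hat g(x)|^2}{k-x}\,dx,\qquad k\in\Cp,
\end{align*}
is symmetric and rational, with its poles in the open lower half-plane, and $\Gamma\sim i/k$ at infinity. Its real part is positive for $\Im k\ge0$ and equals $|\hat g|^2/2$ on $\mathbb R$. Put $\hat B=1/\Gamma+ik$ and $\hat S=\hat g/(\sqrt2\,\Gamma)$. Then $\hat B$, $\hat S$ and $1/\hat S$ are symmetric and bounded for $\Im k\ge0$, and
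\begin{align*}
\hat g=\frac{\sqrt2\,\hat S}{\hat B-ik},\qquad \Re\hat B=|\hat S|^2\ \text{ on }\mathbb R .
\end{align*}
Changing the sign of $\hat g$ if necessary, we assume that $\hat S(i)>0$.

For $\delta>0$, regard $|\hat S(k)|^{-2}$ with $|k|\le\pi/(2\delta)$ as a function of $q=e^{2i\delta k}$ on the unit circle. It is positive, continuous and invariant under $q\mapsto\bar q$. By the theorems of Weierstrass and Fej\'er--Riesz, it is uniformly within $\delta$ of $|S(q)|^{-2}$, where $1/S$ is a real polynomial without zeros in the closed disc and $S(0)>0$. This $S$ determines the parameters $\lambda$, $d$, $\alpha_j$ of a chain \eqref{chain}.

Let $\delta\to0$. The bounded harmonic functions $\log|S(e^{2i\delta k})|$ and $\Re B(e^{2i\delta k})$ on $\Cp$ have uniformly bounded boundary values, which converge pointwise to those of $\log|\hat S|$ and $\Re\hat B$. By Poisson's formula they converge locally uniformly in $\Cp$. The analytic functions $\log S(e^{2i\delta k})$ and $B(e^{2i\delta k})$ are real at $k=i$, so they converge to $\log\hat S$ and $\hat B$. Hence $g\to\hat g$ on the line $\Im k=1$, and by \eqref{gb} we have $\mathcal{L}_s(g^2)\to\mathcal{L}_s(\hat g^2)$.

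In view of \eqref{limamp} and \eqref{near}, a sufficiently small $\delta$ gives chains with
\begin{align}
\lim_{N\to\infty}F(J,N+sL)>\Lambda(s)-\varepsilon .
\end{align}
With \eqref{upper}, this proves Theorem 1. Note that the number of weakened bonds depends on $s$ and $\varepsilon$ but not on $N$, and that they all lie within $O(N^{1/3})$ sites of the ends.

\section{Error exponent and bi-lattices}

Let $\tau=T/N$, let $r$ be given by \eqref{rate}, and write $\KK=\KK(r)$, $\EE=\EE(r)$, $r'=\sqrt{1-r^2}$. The constants in the estimates of this section depend only on $\xi$ and $\eta$. We follow the idea, used in \cite{Apo,Kay}, of imposing the conditions for exact transport on the central eigenvalues only. The problem is to place the other eigenvalues optimally. The solution is an equilibrium measure under a constraint on the density, as in Rakhmanov's theory of discrete orthogonal polynomials \cite{Rak}, except that here the constraint is a lower bound.

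\subsection{Density of eigenvalues}

For $z\in\Cp$ define
\begin{align}
\Omega(z)=\tau+i\int_0^z\left(1-\frac{r'^2\,\KK}{\EE\,(1-w^2)}\right)\frac{dw}{\sqrt{(r^2-w^2)(1-w^2)}},
\end{align}
with the root positive on $(-r,r)$. Clearly $\Omega(-\bar z)=\overline{\Omega(z)}$. The substitutions $w=r\sin t$ and $w=i\cot t$ give
\begin{align*}
\Omega(r)=\tau+i\left(\KK-\frac{r'^2\KK}{\EE}\cdot\frac{\EE}{r'^2}\right)=\tau,\qquad
\Omega(i\infty)=\tau-\KK(r')+\frac{\KK}{\EE}\big(\KK(r')-\EE(r')\big)=\tau-\frac\pi{2\EE}=0,
\end{align*}
where Legendre's relation has been used. The function $-i\Omega$ thus extends analytically to the complement of $[-1,1]$, is real on the rest of the real line, and behaves like $1/z$ at infinity. It is $O(|z\mp1|^{-1/2})$ near $\pm1$. By Cauchy's formula,
\begin{align*}
-i\Omega(z)=\int_{-1}^1\frac{\rho(x)\,dx}{z-x},\qquad\rho(x)=\frac1\pi\Re\Omega(x+i0),\qquad\int_{-1}^1\rho\,dx=1 .
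\end{align*}

On $(-r,r)$ we have $\Re\Omega=\tau$. On $(r,1)$ the root equals $-i$ times a positive number, and the bracket in the integrand is negative because $\KK>\EE$. So $\Omega$ is real and increasing there. Hence $\rho$ is an even probability density with
\begin{align}\label{rho}
\rho=\frac\tau\pi\ \text{ on }[-r,r],\qquad\rho\ge\frac\tau\pi\ \text{ on }(-1,1).
\end{align}

The potential $U(z)=\int\log|z-y|\,\rho(y)\,dy$ is continuous and even, and $U'=\Im\Omega$ on $(-1,1)$. It is therefore constant on $[r,1]$. On $(0,r)$ the bracket is decreasing and $U'(0)=U'(r)=0$, so $U'>0$. An integration by parts, followed by the substitution $y=\sqrt{r^2-x^2}$, gives
\begin{align}\label{osc}
\max_{[-1,1]}U-\min_{[-1,1]}U=U(r)-U(0)=\int_0^r\left(\frac{r'^2\,\KK}{\EE\,(r'^2+y^2)}-1\right)\frac{dy}{\sqrt{r'^2+y^2}}=I(\tau).
\end{align}

We also need a bound on $\rho$ that is uniform in $\tau$. Let $\mathcal G(z)=\log|z+\sqrt{z^2-1}|$ be the Green function of the complement of $[-1,1]$. By the maximum principle $U-U(r)\le\mathcal G$, with equality for $r<|x|<1$. Comparing normal derivatives there gives $\pi\rho\le(1-x^2)^{-1/2}$. With \eqref{rho}, we obtain
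\begin{align}\label{rhob}
\frac1\pi\le\rho(x)\le\frac1{2\sqrt{1-x^2}},\qquad -1<x<1 .
\end{align}

This allows us to discretize $U$. Let $y_j$ be points of $[-1,1]$, possibly repeated, whose counting function differs from $N\int_{-1}^x\rho$ by $O(1)$. Then
\begin{align}\label{disc}
\sum_j\log|x-y_j+iN^{-2}|=NU(x)+O(\log N),\qquad-1\le x\le1 .
\end{align}
Indeed, the function $y\mapsto\log|x-y+iN^{-2}|$ has supremum norm and total variation $O(\log N)$ on $[-1,1]$. Integration by parts shows that the sum equals $NU(x+iN^{-2})+O(\log N)$. Next, $U(x+iN^{-2})-U(x)$ is the integral against $\rho$ of a nonnegative function, whose integral against the arcsine density is $\mathcal G(x+iN^{-2})=O(1/N)$. Formula \eqref{disc} now follows from \eqref{rhob}.

\subsection{Grid and weights}

The equation $|\xi+\eta v|^2=1$ has two real roots $v_+>0>v_-$, with $v_+v_-=-1$. The numbers $\xi+\eta v_\pm$ are distinct and have modulus one. Define $\Delta\in(0,2)$ by $\xi+\eta v_-=e^{i\pi\Delta}(\xi+\eta v_+)$. We take the grid $1=x_0>x_1>\dots>x_N=-1$ given by
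\begin{align}\label{grid}
N\int_{x_j}^1\rho\,dx=\begin{cases}j&\text{if $j$ is even or $j=N$,}\\ j-1+\Delta&\text{otherwise.}\end{cases}
\end{align}
Put $v_j=v_+$ for even $j$ and $v_j=v_-$ for odd $j$. For $|x_j|<r$ the left side of \eqref{grid} is $N/2-Tx_j/\pi$. These points therefore form a linear bi-lattice, and for a single real number $\vartheta$,
\begin{align}\label{phase}
e^{-iTx_j}=e^{i\vartheta}(\xi+\eta v_j)\qquad\text{whenever }|x_j|<r .
\end{align}

Let $P(x)=\prod_j(x-x_j)$, and define the weights
\begin{align}\label{weights}
w_j=\frac{\nu}{v_jP'(x_j)},
\end{align}
with $\nu>0$ chosen so that $\sum_jw_j=1$. They are positive because $P'(x_j)$ has the sign $(-1)^j$. They are the weights of a persymmetric matrix multiplied by a factor that depends only on the parity of $j$. This is the isospectral deformation that appears in \cite{LVZ,GVZ}.

Let $J$ be the Jacobi matrix of the polynomials orthogonal with these weights. It is an end-to-end chain with $\|J\|=1$. Its $j$th normalized eigenvector has first component $\sqrt{w_j}$, and the product of its first and last components is $a_1\cdots a_N/P'(x_j)$. So the last components are $v_j\sqrt{w_j}$, up to a common positive factor. The orthogonality of $e_0$ and $e_N$ gives $\sum_jv_jw_j=0$. Since $v_j^2=(v_++v_-)v_j+1$, it follows that $\sum_jv_j^2w_j=1$, and the common factor is $1$. By \eqref{phase},
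\begin{align}\label{tail}
\mathcal E_N(T)\le\sum_jw_j\,\big|e^{-iTx_j}-e^{i\vartheta}(\xi+\eta v_j)\big|^2\le4\sum_{|x_j|\ge r}w_j .
\end{align}

By \eqref{rhob} and \eqref{grid}, $|x_j-x_l|\ge c|j-l|N^{-2}$. Replacing each factor $x_j-x_l$ of $P'(x_j)$ by $x_j-x_l+iN^{-2}$ thus changes the modulus of the product by a bounded factor, and \eqref{disc} gives
\begin{align*}
\log|P'(x_j)|=NU(x_j)+O(\log N).
\end{align*}
Again by \eqref{rhob}, some grid point lies within $O(1/N)$ of $0$, and there $U=U(0)+O(N^{-1}\log N)$. Its weight is at most $1$, so $\nu\le N^Ce^{NU(0)}$. For $|x_j|\ge r$ we have $U(x_j)=U(0)+I(\tau)$, and hence $w_j\le N^Ce^{-NI(\tau)}$. Inserting this in \eqref{tail}, we find
\begin{align}\label{ach}
\mathcal E_N(T)\le N^Ce^{-NI(\tau)} .
\end{align}

\subsection{Lower bound on the error}

We prove the converse in greater generality. Let $\mathcal H$ be any self-adjoint operator, and let $\phi,\chi$ be unit vectors, such that
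\begin{align}\label{net}
\|\mathcal H\|\le1,\qquad\langle\chi,\mathcal H^j\phi\rangle=0\quad\text{for }0\le j<N .
\end{align}
This includes the case $\mathcal H=J$, $\phi=e_0$, $\chi=e_N$. Put $W=e^{NU}$.

Consider a function $V(x)=\cos(Tx+\theta)-b$, with $\theta,b$ real and $|b|\le|\xi|$. We claim that there is a real polynomial $p$ of degree less than $N$ such that
\begin{align}\label{poly}
|p|\le N^CW,\qquad pV\ge N^{-C}V^2W\qquad\text{on }[-1,1].
\end{align}
The zeros $y_j$ of $V$ in $[-1,1]$ are simple and form a bi-lattice of period $2\pi/T$, with gaps at least $c/N$. There is at least one, and there are at most $2T/\pi+2$. By \eqref{rho}, the density $N\rho-T/\pi$ is nonnegative, and its mass is $N-2T/\pi\ge3$. For the integers $l$ with $1\le l\le(N-3-2T/\pi)/2$, choose $t_l$ so that the mass of $[-1,t_l]$ is $2l$. Set
\begin{align*}
p(x)=\pm\prod_j(x-y_j)\prod_l\big((x-t_l)^2+N^{-4}\big),
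\end{align*}
with the sign that makes $pV\ge0$ on $[-1,1]$. The degree is at most $N-1$. The points $y_j$, together with the points $t_l$ counted twice, satisfy the hypothesis of \eqref{disc}. This proves the first inequality in \eqref{poly}.

For the second, we compare $|x-y_j|$ with $|x-y_j+iN^{-2}|$. For the zero nearest to $x$ the ratio is at least $|V(x)|/(3T)$, because $|V'|\le T$. The product of all the other ratios is at least $c$, because the gaps are at least $c/N$. Hence $|p|\ge N^{-C}|V|W$, and the claim is proved.

Now let $Z(x)=(e^{-i\vartheta-iTx}-\xi)/\eta$, so that
\begin{align*}
\big\|e^{-iT\mathcal H}\phi-e^{i\vartheta}(\xi\phi+\eta\chi)\big\|^2=|\eta|^2\|\varrho\|^2,\qquad\varrho=Z(\mathcal H)\phi-\chi .
\end{align*}
Both $|\eta|\Re Z$ and $|\eta|\Im Z$ have the form of $V$. Let $p_1,p_2$ be the corresponding polynomials, and put $p=p_1+ip_2$. Since $|Z|\ge(1-|\xi|)/|\eta|$, \eqref{poly} gives $\Re(\bar Zp)\ge N^{-C}W$ and $|p|\le N^CW$. By \eqref{net}, $\langle\chi,p(\mathcal H)\phi\rangle=0$. Therefore
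\begin{align*}
N^{-C}\langle\phi,W(\mathcal H)\phi\rangle\le\Re\langle Z(\mathcal H)\phi,p(\mathcal H)\phi\rangle=\Re\langle\varrho,p(\mathcal H)\phi\rangle\le N^C\|\varrho\|\,\big(\max W\big)^{1/2}\langle\phi,W(\mathcal H)\phi\rangle^{1/2},
\end{align*}
where extrema are taken over $[-1,1]$. So $\|\varrho\|^2\ge N^{-C}\min W/\max W$. By \eqref{osc}, for every $\vartheta$,
\begin{align}\label{conv}
\big\|e^{-iT\mathcal H}\phi-e^{i\vartheta}(\xi\phi+\eta\chi)\big\|^2\ge N^{-C}e^{-NI(\tau)} .
\end{align}
With \eqref{ach}, this proves Theorem 2.

\section{Special cases and connections}

\subsection{Minimal time for a prescribed error}

Let $T_N(\varepsilon)$ be the infimum of the times at which a transfer probability $F(J,T)^2\ge1-\varepsilon$ can be reached. Since $\Lambda$ is strictly increasing, Theorem 1 gives for fixed $0<\varepsilon<1$
\begin{align}
T_N(\varepsilon)=N+\big(s_\varepsilon+o(1)\big)(N/2)^{1/3},\qquad\Lambda(s_\varepsilon)^2=1-\varepsilon ,
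\end{align}
under either of the normalizations $a_n\le1/2$ and $\|J\|\le1$.

As $r\to0$, \eqref{rate} gives $\tau-1\sim r^2/4$ and $I\sim r^3/6$, so that $I(\tau)\sim\frac43(\tau-1)^{3/2}$. Under the normalization $\|J\|\le1$, Theorem 2 therefore yields
\begin{align}
T_N(\varepsilon)-N\sim N^{1/3}\left(\frac34\log\frac1\varepsilon\right)^{2/3}\qquad\text{when}\quad\frac{\log(1/\varepsilon)}{\log N}\to\infty,\quad\frac{\log(1/\varepsilon)}N\to0 .
\end{align}
The two regimes match. In the variable $s$, the exponent $\frac43N(\tau-1)^{3/2}$ equals $\frac{2\sqrt2}3s^{3/2}$, and this is the known leading behaviour of $-\log(1-\Lambda(s)^2)$ as $s\to\infty$ \cite{TW,Bot}.

\subsection{Connection with the para-Krawtchouk polynomials}

As $\tau\to\pi/2$ we have $r\to1$, and the bi-lattice in \eqref{grid} spreads over the whole interval. For $T\ge\pi(N+1)/2$ there is room in $[-1,1]$ for $N+1$ consecutive points of such a bi-lattice. With these points as grid, the weights \eqref{weights} give the para-Krawtchouk chain and its isospectral deformation \cite{VZ,GVZ}, or the Krawtchouk chain if $\xi=0$. The error is then zero.

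On the other hand, $\KK=\log(4/r')+o(1)$ and $\artanh r=\log\big((1+r)/r'\big)$, so
\begin{align}
\lim_{\tau\to\pi/2}I(\tau)=\log2 .
\end{align}
The least error is thus still $2^{-N+o(N)}$ at $T=\pi(N-3)/2$, although it vanishes a time $2\pi$ later.

\subsection{Networks and polynomial approximation}

Condition \eqref{net} holds for any Hermitian network of norm at most one, and any two states supported at graph distance at least $N$. By \eqref{conv}, no such network improves on the exponent in Theorem 2.

The bound \eqref{upper} also holds for networks. The quotient $(\mathsf T_N(z)-\mathsf T_N(x))/(z-x)$ is a polynomial of degree $N-1$ in $x$, so \eqref{net} gives
\begin{align*}
\mathsf T_N(z)G(z)=\langle\chi,\mathsf T_N(\mathcal H)(z-\mathcal H)^{-1}\phi\rangle .
\end{align*}
With $\Theta=\arcsin z$ and $\beta=\Im\Theta$ we have $|\mathsf T_N(z)|\ge\sinh N\beta$. Hence $|G(z)|\le3e^{-N\beta}/\Im z$ whenever $N\beta\ge1$. This makes the region $|\Re z|\ge N$ negligible. It also replaces \eqref{GQ}, \eqref{freeze} and \eqref{key}, with $m=N$, $x_*=0$, $\gamma=1$ and $h=0$. Estimate \eqref{dom} then follows from \eqref{res} with $u=z$, and section 2.4 applies as before.

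By the Hahn--Banach and spectral theorems, the supremum of $|\langle\chi,e^{-iT\mathcal H}\phi\rangle|$ under \eqref{net} equals the error $d_N(T)$ of best uniform approximation of $e^{-iTx}$ on $[-1,1]$ by polynomials of degree less than $N$. Montanaro and Shao used this kind of duality to relate best approximation to tridiagonal matrices \cite{MS}, and Hankel norms enter approximation theory through the Carath\'eodory--Fej\'er method \cite{GT}. Our results give, in the respective ranges of Theorems 1 and 2,
\begin{align}
d_N(T)=\Lambda\left(\frac{T-N}L\right)+o(1),\qquad1-d_N(T)=e^{-NI(T/N)+O(\log N)} .
\end{align}

\section{Conclusion}

The trade-off between the speed and the fidelity of long time-independent spin chains has been determined. The best transfer probability rises from $0$ to $1$ in a window of width $N^{1/3}$ around $T=N$, where it follows the top eigenvalue of the Airy kernel. Finitely many weak bonds in a uniform chain come as close to it as desired. At later times, under a bound on the norm, the least error decays with the exponent \eqref{rate}. This exponent is the same for state transfer and for every fractional revival, and it is attained by polynomials orthogonal on a grid whose central part is a bi-lattice.

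Two questions are left open. The compactness argument of section 2 gives no rate of convergence in \eqref{main1}. Also, the exponent in Theorem 2 is proved for the normalization $\|J\|\le1$. We have not determined the exponent under the constraint $a_n\le1/2$, and it may be different.

\begin{thebibliography}{99}
\bibitem{CDEL} M. Christandl, N. Datta, A. Ekert, A. J. Landahl, Perfect state transfer in quantum spin networks, Phys. Rev. Lett. 92 (2004) 187902.
\bibitem{VZ} L. Vinet, A. Zhedanov, Para-Krawtchouk polynomials on a bi-lattice and a quantum spin chain with perfect state transfer, J. Phys. A 45 (2012) 265304.
\bibitem{LVZ} J.-M. Lemay, L. Vinet, A. Zhedanov, The para-Racah polynomials, J. Math. Anal. Appl. 438 (2016) 565--577.
\bibitem{GVZ} V. X. Genest, L. Vinet, A. Zhedanov, Quantum spin chains with fractional revival, Ann. Physics 371 (2016) 348--367.
\bibitem{Para} S. Z. Beaulac, N. Cramp\'e, Q. Labriet, L. Morey, R. I. Nepomechie, L. Vinet, Para families of orthogonal polynomials, arXiv:2609.38211.
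\bibitem{Yung} M.-H. Yung, Quantum speed limit for perfect state transfer in one dimension, Phys. Rev. A 74 (2006) 030303.
\bibitem{XKT} W. Xie, A. Kay, C. Tamon, Breaking the speed limit for perfect quantum state transfer, arXiv:2209.08160.
\bibitem{OL} T. J. Osborne, N. Linden, Propagation of quantum information through a spin system, Phys. Rev. A 69 (2004) 052315.
\bibitem{Has} H. L. Haselgrove, Optimal state encoding for quantum walks and quantum communication over spin systems, Phys. Rev. A 72 (2005) 062326.
\bibitem{Ban} L. Banchi, T. J. G. Apollaro, A. Cuccoli, R. Vaia, P. Verrucchi, Long quantum channels for high-quality entanglement transfer, New J. Phys. 13 (2011) 123006.
\bibitem{Apo} T. J. G. Apollaro, L. Banchi, A. Cuccoli, R. Vaia, P. Verrucchi, 99\%-fidelity ballistic quantum-state transfer through long uniform channels, Phys. Rev. A 85 (2012) 052319.
\bibitem{Kay} A. Kay, Incorporating encoding into quantum system design, arXiv:2207.01954.
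\bibitem{TW} C. A. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994) 151--174.
\bibitem{Gar} J. B. Garnett, Bounded Analytic Functions, revised first edition, Springer, 2007.
\bibitem{MO} V. A. Marchenko, I. V. Ostrovskii, A characterization of the spectrum of Hill's operator, Math. USSR Sb. 26 (1975) 493--554.
\bibitem{DS} P. Deift, B. Simon, Almost periodic Schr\"odinger operators III. The absolutely continuous spectrum in one dimension, Comm. Math. Phys. 90 (1983) 389--411.
\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics II, Academic Press, 1975.
\bibitem{BK} A. M. Bruckstein, T. Kailath, Inverse scattering for discrete transmission-line models, SIAM Rev. 29 (1987) 359--389.
\bibitem{Sim} B. Simon, Orthogonal Polynomials on the Unit Circle, Part 1, American Mathematical Society, 2005.
\bibitem{dLR} K. de Leeuw, W. Rudin, Extreme points and extremum problems in $H_1$, Pacific J. Math. 8 (1958) 467--485.
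\bibitem{Rak} E. A. Rakhmanov, Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable, Sb. Math. 187 (1996) 1213--1228.
\bibitem{Bot} T. Bothner, From gap probabilities in random matrix theory to eigenvalue expansions, arXiv:1509.07159.
\bibitem{MS} A. Montanaro, C. Shao, Quantum and classical query complexities of functions of matrices, arXiv:2311.06999.
\bibitem{GT} M. H. Gutknecht, L. N. Trefethen, Real polynomial Chebyshev approximation by the Carath\'eodory--Fej\'er method, SIAM J. Numer. Anal. 19 (1982) 358--371.
\end{thebibliography}

\end{document}
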